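\documentclass{amsart}

\newcommand{\cf}{\mathrm{cf}}
\newcommand{\w}{\omega}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\A}{\mathcal A}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{Topologizing an act over a monoid by means of a forest}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$G$-act, Zariski topology, hereditary normality, pseudocharacter}
\subjclass{54H15}

\begin{document}

\begin{abstract}
Let a monoid $G$ act on a set $X$, and let $\kappa\ge|G|$ be an infinite cardinal.
Banakh, Protasov and Sipacheva proved that if the Zariski $G$-topology has
pseudocharacter at least $\kappa$ at a point $x_0$, then for each infinite
$\lambda\le\cf(\kappa)$ there are $2^{2^\kappa}$ hereditarily normal topologies on
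$X$ which make all shifts continuous and have pseudocharacter $\lambda$ at $x_0$.
We give a short self-contained proof of this theorem and of their characterization
of topologizable acts over countable monoids. The points of $X$ are arranged in a
forest. Its parent map and height function give explicit formulas for the
separating open sets, for the neighborhoods realizing the pseudocharacter and, in
the countable case, for a metric.
\end{abstract}

\maketitle

\section{The Principal Problem}

This note is concerned with the following question.

\begin{problem}\label{pr}
A monoid $G$ acts on a set $X$. When is there a non-discrete Hausdorff topology on
$X$ making all the shifts $x\mapsto g(x)$, $g\in G$, continuous? How good can such
topologies be, and how many are there?
\end{problem}

All actions are assumed to satisfy $f(g(x))=(fg)(x)$ and $1_G(x)=x$. We call $X$ a
{\em $G$-act}, and a topology with continuous shifts a {\em $G$-topology}.
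Normality includes the axiom $T_1$, and {\em hereditary normality} means normality
of all subspaces.

The question goes back to Markov \cite{Mar}, who showed that a countable group has
a non-discrete Hausdorff group topology unless its identity is the only solution of
a finite system of inequalities. Criteria of this kind for general algebras are due
to Podewski \cite{Pod}, Taimanov \cite{Tai} and Kotov \cite{Kot}. For acts, Banakh,
Protasov and Sipacheva \cite{BPS} found a sufficient condition for the existence of
many hereditarily normal $G$-topologies of prescribed pseudocharacter, and deduced
a complete answer for countable monoids. These results, Theorems~5.1 and~5.5 of
\cite{BPS}, are Theorems~\ref{main0} and~\ref{main} below. Our aim is to simplify
their proofs.

Most of the work in \cite{BPS} goes into the study of the largest $G$-topology in
which a suitable filter converges. Hereditary normality is obtained there from two
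interlocking recursions, followed by minimal-counterexample arguments for
disjointness and openness. The axiom $T_1$, the recovery of the filter from the
topology and the pseudocharacter each need a further argument, the last one with
another recursion. The filters are counted in two cases with the help of
Posp\'\i\v sil's theorem, and the metric is assembled from Urysohn functions.
Later, Banakh, Bardyla and Ravsky \cite[Theorem~3.1]{BBR} constructed metrizable
$G$-topologies with prescribed convergent sequences. Their argument is for
countable monoids, and passes through the normality of a $k_\w$-topology and the
Urysohn metrization theorem.

We keep from \cite{BPS} the Markov-type choice of a sequence $(x_\alpha)$ and the
definition of the topology. What we add is the observation that the choice of the
sequence produces two functions on $X$: a point $g(x_\alpha)$ which is new at step
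$\alpha$ has a well-defined {\em height} $\alpha$ and {\em parent} $g(x_0)$. Two
separated sets then get disjoint neighborhoods by asking whose closure is reached
first when one passes repeatedly from a point to its parent. The axiom $T_1$, the
recovery of the filter and the pseudocharacter all follow from one remark on
heights. The metric compares sets of ancestors and does not depend on normality.
The only recursion left is the choice of the sequence, and nothing is quoted beyond
elementary topology and cardinal arithmetic.

Topologies defined by filters on trees are well known. The basic example is the
Arhangel'skii--Franklin space \cite{AF}, and Juh\'asz, Soukup and Szentmikl\'ossy
\cite[\S3]{JSS} proved that such spaces are monotonically normal;
Claim~\ref{cl:normal} is a fact of the same kind. For translations of groups and
semigroups, the related idea of placing the translates of a filter on disjoint sets
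appears in Zelenyuk's treatment of strongly discrete filters \cite{Zel}. Our count
of filters adapts Hausdorff's construction of a large independent family
\cite{Hau}.

Section~\ref{s:zar} fixes the notation. Forests and their topologies are studied in
Section~\ref{s:forest}, a forest is constructed in Section~\ref{s:existence}, and
the two theorems are derived in Section~\ref{s:main}.

\section{The Zariski $G$-topology and pseudocharacters}\label{s:zar}

\begin{definition}[\cite{BPS}]
By an {\em inequality} over a $G$-act $X$ we mean a condition $f(x)\ne g(x)$ or
$g(x)\ne c$ on a point $x\in X$, with $f,g\in G$ and $c\in X$. The solution sets of
inequalities form a subbase of the {\em Zariski $G$-topology} $\zeta_G$.
\end{definition}

The inequalities $1_G(x)\ne c$ show that $\zeta_G$ is a $T_1$-topology. For a
$T_1$-topology $\tau$, the {\em pseudocharacter} $\psi(x,\tau)$ is the least number
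of open sets whose intersection is $\{x\}$. It is infinite exactly when $x$ is not
isolated.

A {\em tail} of an infinite cardinal $\kappa$ is a set
$\{\alpha:\beta<\alpha<\kappa\}$ with $\beta<\kappa$. A {\em tail filter} is a
proper filter $\varphi$ on $\kappa$ containing every tail. Its
{\em pseudocharacter} $\psi(\varphi)$ is the least number of members of $\varphi$
with empty intersection. A statement holds for {\em $\varphi$-almost all} $\alpha$
if it holds on some member of $\varphi$.

\section{$G$-topologies generated by forests}\label{s:forest}

Throughout this section, $X$ is a $G$-act, $x_0\in X$, and $\kappa$ is an infinite
cardinal.

\begin{definition}
A {\em $\kappa$-forest at $x_0$} consists of a sequence
$(x_\alpha)_{\alpha<\kappa}$ in $X$ starting at $x_0$, a {\em height function}
$h:X\to\kappa$ and a {\em parent map} $p:X\to X$ such that
\begin{enumerate}
\item[(F1)] $h(x_\alpha)=\alpha$ for all $\alpha<\kappa$;
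\item[(F2)] for each $x\in X$, either $p(x)=x$ or $h(p(x))<h(x)$;
\item[(F3)] for each $g\in G$ and all sufficiently large $\alpha<\kappa$, the point
$g(x_\alpha)$ either equals $g(x_0)$, or has height $\alpha$ and parent $g(x_0)$.
\end{enumerate}
\end{definition}

Fix such a forest. For a tail filter $\varphi$ on $\kappa$, let $\tau_\varphi$ be
the family of sets $U\subset X$ satisfying, for every $g\in G$,
$$
g(x_0)\in U\ \ \Ra\ \ g(x_\alpha)\in U\text{ for $\varphi$-almost all }\alpha.
$$
This is a topology because $\varphi$ is a filter. It is a $G$-topology because, for
$f\in G$, the condition for $f^{-1}(U)$ and $g$ is the condition for $U$ and $fg$.

\begin{theorem}\label{t:forest}
For every tail filter $\varphi$ on $\kappa$, the $G$-topology $\tau_\varphi$ is
hereditarily normal and $\psi(x_0,\tau_\varphi)=\psi(\varphi)$. Different tail
filters give different topologies.
\end{theorem}

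\begin{proof}
The first claim uses only the heights, and the second only the parents.

\begin{claim}
The topology $\tau_\varphi$ is $T_1$, determines $\varphi$, and has pseudocharacter
$\psi(\varphi)$ at $x_0$.
\end{claim}

\begin{proof}
{\em If $F\in\varphi$, then every set $U\supset h^{-1}(F)$ is open.} Indeed, if
$g(x_0)\in U$, then (F3) gives $g(x_\alpha)\in\{g(x_0)\}\cup h^{-1}(F)\subset U$
for all sufficiently large $\alpha\in F$. Taking for $F$ the tail above $h(x)$, we
see that $X\setminus\{x\}$ is open for each $x\in X$.

For $F\subset\kappa$ and $U\subset X$ put
$$
W(F)=\{x_0\}\cup h^{-1}(F),\qquad T(U)=\{\alpha:0<\alpha<\kappa,\ x_\alpha\in U\}.
$$
We have just seen that $W$ takes members of $\varphi$ to open neighborhoods of
$x_0$. The definition of $\tau_\varphi$ with $g=1_G$ shows that $T$ takes open
neighborhoods of $x_0$ to members of $\varphi$. By (F1),
$T(W(F))=F\setminus\{0\}$. So the sets $T(U)$ with $x_0\in U\in\tau_\varphi$ form a
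base of $\varphi$, and $\tau_\varphi$ determines $\varphi$. Finally, $W$ and $T$
preserve intersections, $W(\emptyset)=\{x_0\}$ and $T(\{x_0\})=\emptyset$. Hence
the two pseudocharacters are equal.
\end{proof}

\begin{claim}\label{cl:normal}
Any sets $A,B\subset X$ with $A\cap\bar B=\emptyset=\bar A\cap B$ have disjoint
open neighborhoods in $(X,\tau_\varphi)$.
\end{claim}

\begin{proof}
Let $n_A(x)=\min\{n\in\w:p^n(x)\in\bar A\}$, where $p^0(x)=x$ and
$\min\emptyset=\infty$. Define $n_B$ in the same way. The sets
$$
U=\{x\in X:n_A(x)<n_B(x)\},\qquad V=\{x\in X:n_B(x)<n_A(x)\}
$$
are disjoint and contain $A$ and $B$, respectively. By symmetry, it is enough to
show that $U$ is open.

Let $x=g(x_0)\in U$. Then $n_B(x)>0$, so $x$ lies in the open set
$X\setminus\bar B$. By the definition of $\tau_\varphi$ and (F3), for
$\varphi$-almost all $\alpha$ the point $y=g(x_\alpha)$ lies outside $\bar B$ and
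satisfies $y=x$ or $p(y)=x$. In the latter case
$$
n_A(y)\le n_A(x)+1<n_B(x)+1=n_B(y).
$$
So $y\in U$ in both cases.
\end{proof}

Claim~\ref{cl:normal} applies to any two disjoint closed subsets of any subspace of
$X$. Thus the $T_1$-topology $\tau_\varphi$ is hereditarily normal.
\end{proof}

\begin{proposition}\label{p:metric}
If $G$ is countable and $X$ has an $\w$-forest at $x_0$, then $X$ carries a
metrizable $G$-topology in which $x_0$ is not isolated.
\end{proposition}

\begin{proof}
Let $O(x)=\{p^n(x):n\in\w\}$. By (F2), $x$ is the unique highest point of $O(x)$,
so $O(x)\ne O(y)$ for $x\ne y$. Therefore
$$
d(x,y)=\max\{2^{-h(z)}:z\in O(x)\mathbin{\triangle}O(y)\},\qquad\max\emptyset=0,
$$
is a metric, and even an ultrametric, by the inclusion
$P\mathbin{\triangle}R\subset(P\mathbin{\triangle}Q)\cup(Q\mathbin{\triangle}R)$
for symmetric differences. Since $O(y)=\{y\}\cup O(p(y))$, we have
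$d(y,p(y))\le2^{-h(y)}$. So (F3) gives $d(g(x_n),g(x_0))\to0$ for every $g\in G$.

Give $X$ the topology induced by the injection $x\mapsto(g(x))_{g\in G}$ into the
metrizable space $(X,d)^G$. Each shift $f\in G$ is continuous, because composing it
with the coordinate $g$ gives the coordinate $gf$. In this topology $x_n\to x_0$,
and $x_n\ne x_0$ for $n>0$ by (F1).
\end{proof}

\section{The Zariski $G$-topology and the existence of forests}\label{s:existence}

\begin{proposition}\label{p:exist}
Let $x_0$ be a point of a $G$-act $X$ and let $\kappa$ be an infinite cardinal with
$|G|\le\kappa\le\psi(x_0,\zeta_G)$. Then $X$ has a $\kappa$-forest at $x_0$.
\end{proposition}

\begin{proof}
Write $G=\{g_\beta:\beta<\kappa\}$ with $g_0=1_G$, allowing repetitions. Let
$0<\alpha<\kappa$, and suppose that $x_\gamma$ is defined for all $\gamma<\alpha$.
The sets
$$
G_\alpha=\{g_\beta:\beta<\alpha\},\qquad
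Y_\alpha=\{g_\beta(x_\gamma):\beta,\gamma<\alpha\}
$$
have cardinality less than $\kappa$. Among the inequalities $f(x)\ne g(x)$ and
$g(x)\ne c$ with $f,g\in G_\alpha$ and $c\in Y_\alpha$, take those which hold at
$x_0$. There are fewer than $\psi(x_0,\zeta_G)$ of them, so they have a common
solution $x_\alpha\ne x_0$. In other words, for all $f,g\in G_\alpha$,
\begin{enumerate}
\item[(a)] $f(x_\alpha)=g(x_\alpha)$ implies $f(x_0)=g(x_0)$;
\item[(b)] $g(x_\alpha)\in Y_\alpha$ implies $g(x_\alpha)=g(x_0)$.
\end{enumerate}

Having chosen the whole sequence, consider the layers
$$
L_\alpha=\{g(x_\alpha):g\in G_\alpha\}\setminus Y_\alpha,\qquad0<\alpha<\kappa.
$$
They are pairwise disjoint, since the sets $Y_\alpha$ increase and
$L_\alpha\subset Y_{\alpha+1}\setminus Y_\alpha$. For $x=g(x_\alpha)\in L_\alpha$
with $g\in G_\alpha$, put $h(x)=\alpha$ and $p(x)=g(x_0)$. By (a), $p(x)$ does not
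depend on the choice of $g$. For $x$ outside all layers, put $h(x)=0$ and $p(x)=x$.

If $g\in G_\alpha$ and $g(x_\alpha)\ne g(x_0)$, then $g(x_\alpha)\in L_\alpha$ by
(b). This proves (F3). For $g=1_G$ it also gives (F1), as $x_0\in Y_1$ lies in no
layer. Finally, the parent of a point of $L_\alpha$ belongs to $Y_\alpha$, which
misses every $L_\beta$ with $\beta\ge\alpha$. This proves (F2).
\end{proof}

\section{The $G$-topologizability theorems}\label{s:main}

It remains to count tail filters.

\begin{theorem}[Banakh--Protasov--Sipacheva]\label{main0}
Let $x_0$ be a point of a $G$-act $X$, and let $\kappa,\lambda$ be infinite
cardinals with $|G|\le\kappa\le\psi(x_0,\zeta_G)$ and $\lambda\le\cf(\kappa)$. Then
there is a family of $2^{2^\kappa}$ hereditarily normal $G$-topologies $\tau$ on
$X$, each with $\psi(x_0,\tau)=\lambda$.
\end{theorem}

\begin{proof}
By Proposition~\ref{p:exist} and Theorem~\ref{t:forest}, it suffices to find
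$2^{2^\kappa}$ tail filters on $\kappa$ of pseudocharacter $\lambda$.

There are $\kappa$ triples $(\eta,s,t)$ in which $\eta<\lambda$ and $s,t$ are
finite subsets of $\kappa$. List them as $(\eta_\alpha,s_\alpha,t_\alpha)$,
$\alpha<\kappa$, so that each occurs $\kappa$ times, and hence in every tail. For
$\eta<\lambda$ and $A\subset\kappa$ put
$$
J_\eta=\{\alpha<\kappa:\eta_\alpha\ne\eta\},\qquad
I_A=\{\alpha<\kappa:A\cap s_\alpha\ne t_\alpha\}.
$$
We shall use the following property twice.
\begin{enumerate}
\item[$(*)$] For any finite $s,t\subset\kappa$, any family of fewer than $\lambda$
tails and sets $J_\eta$ has a common point $\alpha$ with
$(s_\alpha,t_\alpha)=(s,t)$.
\end{enumerate}
To see this, take $\eta<\lambda$ such that $J_\eta$ is not in the family. Since
$\lambda\le\cf(\kappa)$, the given tails contain a common tail, and the triple
$(\eta,s,t)$ occurs in it.

For a family $\A$ of subsets of $\kappa$, let $\varphi_\A$ be the filter generated
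by all tails, all sets $J_\eta$, and the sets $I_A$ with $A\in\A$. An index
$\alpha$ with $(s_\alpha,t_\alpha)=(\emptyset,\{0\})$ lies in every $I_A$. So by
$(*)$, fewer than $\lambda$ generators always have a common point, and hence so do
fewer than $\lambda$ members of $\varphi_\A$. Since
$\bigcap_{\eta<\lambda}J_\eta=\emptyset$, we conclude that $\varphi_\A$ is a tail
filter of pseudocharacter $\lambda$.

Now let $B\subset\kappa$ and $B\notin\A$. Given $A_1,\dots,A_n\in\A$, choose a
finite set $s\subset\kappa$ meeting each $A_i\mathbin{\triangle}B$. An index
$\alpha$ with $(s_\alpha,t_\alpha)=(s,B\cap s)$ lies in each $I_{A_i}$ but not in
$I_B$. So by $(*)$, no finite intersection of generators is contained in $I_B$.
Thus $\A=\{A\subset\kappa:I_A\in\varphi_\A\}$, and the $2^{2^\kappa}$ families $\A$
give distinct filters.
\end{proof}

\begin{remark}
The set $U$ in Claim~\ref{cl:normal} grows when $A$ grows and $B$ shrinks, and its
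closure misses $B$. Hence all the topologies just constructed are monotonically
normal in the sense of Heath, Lutzer and Zenor \cite{HLZ}.
\end{remark}

The case $\kappa=\w$ answers Problem~\ref{pr} for countable monoids.

\begin{theorem}[Banakh--Protasov--Sipacheva]\label{main}
Let $X$ be an act over a finite or countably infinite monoid $G$. Then these
statements are equivalent:
\begin{enumerate}
\item some Hausdorff $G$-topology on $X$ is non-discrete;
\item some metrizable $G$-topology on $X$ is non-discrete;
\item $\zeta_G$ is non-discrete;
\item there is a family of $2^{\mathfrak c}$ non-discrete hereditarily normal
$G$-topologies on $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each of (2) and (4) implies (1). In a Hausdorff $G$-topology every inequality has
an open solution set, so such a topology contains $\zeta_G$. This gives
$(1)\Ra(3)$. If (3) holds, then $|G|\le\w\le\psi(x_0,\zeta_G)$ for some $x_0\in X$.
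Now Propositions~\ref{p:exist} and~\ref{p:metric} give (2), and
Theorem~\ref{main0} with $\kappa=\lambda=\w$ gives (4).
\end{proof}

\end{document}
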